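\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tr}{\operatorname{tr}}

\title{Integrability and twisting of $B_n$-generalized pseudo-K\"ahler structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\bf Abstract:} We characterize $B_n$-generalized pseudo-K\"ahler structures in terms of their components, with no assumption on the vector fields $X_\pm$. We determine the left-invariant structures in dimension at most four, up to the classical case of pseudo-K\"ahler Lie groups. We then decide, in every dimension and signature, whether twisted left-invariant structures exist. The $3$-form $H$ can be non-zero if and only if $n\geq 4$. The $2$-form $F$ can be non-zero if and only if $n\geq 7$, or $n\in\{5,6\}$ and the metric is indefinite. Compact examples with $F$ not exact exist for all $n\geq 2$.

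\tableofcontents

\section{Introduction}

Generalized geometry of type $B_n$, developed by Rubio \cite{rubio}, takes place on the bundle $TM\oplus T^*M\oplus\R$ over an $n$-dimensional manifold $M$. Its Dorfman bracket is twisted by a closed $2$-form $F$ and a $3$-form $H$ with $dH=-F\wedge F$. The form $F$ has no counterpart on exact Courant algebroids.

Cort\'es and David \cite{CD} introduced pseudo-K\"ahler structures in this setting. They described them by components: a metric $g$, endomorphisms $J_\pm$, vector fields $X_\pm$ and, for even $n$, a function $c_+$. Their integrability theorem for even $n$ \cite[Theorem 4]{CD} requires $X_\pm$ to be nowhere null, which excludes all closed manifolds of non-zero Euler characteristic. They also classified left-invariant structures for $n=2,3,4$, under additional hypotheses in each dimension \cite[Theorem 5]{CD}. All structures in that classification have $H=0$ and $F=0$, and they asked for twisted examples. (Numbers refer to the arXiv version of June 2022.)

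More recently, Cort\'es, David and Mirea \cite{CDM} proved that integrability is equivalent to the existence of a torsion-free generalized connection preserving the structure. That criterion needs no hypothesis on $X_\pm$, but it is not a system of equations for the components. On exact Courant algebroids, Boucetta and Mansouri \cite{BM} classified the left-invariant generalized K\"ahler structures in dimension four, for positive definite metrics and the untwisted bracket. To our knowledge, the question of twisted left-invariant examples in type $B_n$ has remained open.\\

{\bf Structure of the paper and main results.} Section \ref{prelim} fixes the notation. The components amount to the metric $g$, an endomorphism $I=J_-$ of $TM$ and an endomorphism $\J$ of $V:=TM\oplus\R e$, where $e$ is a unit vector orthogonal to $TM$. With $\nabla$ the Levi-Civita connection, put
\begin{align}
\nabla^\pm_X&:=\nabla_X\mp\tfrac12H(X),\qquad T:=H-F\wedge e^\flat\in\Gamma(\Lambda^3V^*),\nonumber\\
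D_X(Y+\mu e)&:=\nabla^+_XY-\mu F(X)+\big(X(\mu)+F(X,Y)\big)e.\label{def-D}
\end{align}
A $3$-form is called \emph{compatible} with an endomorphism if it vanishes on the sum of the $i$-eigenbundle and the kernel. In Section \ref{components} we prove the following criterion, valid for both parities of $n$.

\begin{thm}\label{integr}
A $B_n$-generalized almost pseudo-Hermitian structure $(g,I,\J)$ is $B_n$-generalized pseudo-K\"ahler if and only if the following conditions hold:

i) $\nabla^-I=0$ and $D\J=0$;

ii) $F$, viewed as an endomorphism of $TM$, commutes with $I$;

iii) $H$ is compatible with $I$, and $T$ is compatible with $\J$.
\end{thm}

The proof follows the method of Gualtieri \cite{gualtieri} and Hitchin \cite{lectures} for exact Courant algebroids. Connections like $D$ are standard in heterotic generalized geometry \cite{garcia}.

In Section \ref{low} we remove all additional hypotheses from \cite[Theorem 5]{CD}. We write $\mathfrak e(2)=\mathfrak{so}(2)\ltimes\R^2$ and denote the Heisenberg algebra by $\mathfrak h_3$.

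\begin{thm}\label{class}
Consider a left-invariant $B_n$-generalized pseudo-K\"ahler structure on a Lie group of dimension $n\in\{2,3,4\}$, with Lie algebra $\g$. Then $F=0$. Moreover:

i) If $n=2$, then $\g=\R^2$, or $\g=\mathfrak{aff}(\R)$ and $X_+=0$.

ii) If $n=3$, then $H=0$ and $\g$ is $\R^3$, $\mathfrak e(2)$ or $\R\oplus\mathfrak{aff}(\R)$.

iii) If $n=4$ and $X_+\neq0$, then $H=0$ and $\g$ is $\R^4$, $\R\oplus\mathfrak e(2)$, $\R^2\oplus\mathfrak{aff}(\R)$ or $\R\oplus\mathfrak h_3$. In the last case $X_+$ is null.

iv) If $n=4$, $X_+=0$ and $H\neq0$, then $\g$ is $\mathfrak{aff}(\C)$ or $\R\ltimes_A\R^3$, where $A=\mathrm{Id}$ or $A$ is semisimple with eigenvalues $1,-\frac12\pm i\gamma$, $\gamma\in\R$.

v) If $n=4$, $X_+=0$ and $H=0$, then $(g,J_+)$ and $(g,J_-)$ are pseudo-K\"ahler structures.

All these Lie algebras occur.
\end{thm}

The structures in cases i)--iv) are listed explicitly in Section \ref{low}. Case v) is classical, and its Lie algebras were classified by Ovando \cite{ovando}. Case ii) also corrects \cite[Theorem 5 ii)]{CD}, see Remark \ref{correction}.

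Our main result answers the question on twisted examples. The signature $(p,q)$ of $g$, with $q$ the number of negative directions, always has $q$ even.

\begin{thm}\label{main}
Let $n=p+q\geq2$, with $q$ even.

i) A left-invariant $B_n$-generalized pseudo-K\"ahler structure of signature $(p,q)$ with $H\neq0$ exists if and only if $n\geq4$.

ii) A left-invariant $B_n$-generalized pseudo-K\"ahler structure of signature $(p,q)$ with $F\neq0$ exists if and only if $n\geq7$, or $n\in\{5,6\}$ and $pq\neq0$.

iii) The manifold $S^2\times(S^1)^{n-2}$ carries a $B_n$-generalized K\"ahler structure with $[F]\neq0$ in de Rham cohomology.
\end{thm}

The examples are constructed in Section \ref{examples}. Section \ref{definite} excludes definite metrics in dimensions five and six, by means of a rigidity result for locally homogeneous generalized K\"ahler $6$-manifolds.

\section{Preliminary material}\label{prelim}

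\subsection{Courant algebroids of type $B_n$ and components}

We use the conventions of \cite{CD,rubio}. The Courant algebroid $E_{H,F}=TM\oplus T^*M\oplus\R$ has scalar product $\langle X+\xi+\lambda,Y+\eta+\mu\rangle=\frac12(\eta(X)+\xi(Y))+\lambda\mu$ and bracket
\begin{align}
[X+\xi+\lambda,Y+\eta+\mu]={}&[X,Y]+\mathcal L_X\eta-i_Yd\xi+2\mu\,d\lambda+i_Xi_YH\nonumber\\
&-2(\mu\, i_XF-\lambda\, i_YF)+X(\mu)-Y(\lambda)+F(X,Y).\label{dorfman}
\end{align}
By \cite[Lemma 7]{CD}, every admissible generalized metric is isomorphic to one in standard form,
$$E_-=\{X^-:=X-g(X)\},\qquad E_+=\{X+g(X)+\lambda\}.$$
The forms $H$ and $F$ always refer to this presentation. We identify $E_-$ with $(TM,-g)$ and $E_+$ with $V=TM\oplus\R e$.

By \cite[Proposition 14]{CD}, a $B_n$-generalized almost pseudo-Hermitian structure is then a pair of skew-symmetric endomorphisms $I$ of $TM$ and $\J$ of $V$ of the following kind. The one acting on the bundle of even rank is a complex structure. The other has kernel spanned by a section of norm $+1$, for $g$ or for the metric of $V$, and is a complex structure on the orthogonal complement of that section. Write
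$$\J(Y+\mu e)=J_+Y+\mu W-g(W,Y)e.$$
For odd $n$ we have $W=X_+$ and $\ker I=\R X_-$. For even $n$ we have $W=X_-$, and $\ker\J$ is spanned by the unit section $u_0=K+ce$, where $K=X_+$ and $c=c_+$. In the even case
\begin{equation}\label{alg}
J_+K=-cW,\quad J_+W=cK,\quad g(K,K)=g(W,W)=1-c^2,\quad g(K,W)=0.
\end{equation}
Let $\ell_+$ and $\ell_-$ be the $i$-eigenbundles of $\J$ and $I$. The structure is \emph{$B_n$-generalized pseudo-K\"ahler}, or \emph{integrable}, if $L_1=\ell_+\oplus\ell_-$ and $L_2=\ell_+\oplus\bar\ell_-$ are closed under (\ref{dorfman}). On a Lie group it is \emph{left-invariant} if $g,I,\J,H,F$ are.

\begin{notation}
We identify $2$-forms with skew-symmetric endomorphisms by $g(F(X),Y)=F(X,Y)$. The endomorphism $H(X)$ corresponds to $i_XH$, and $H(X,Y):=H(X)Y$. For a complex structure $I$ we put $\omega_I:=g(I\cdot,\cdot)$. We write $I\cdot\alpha$ for the extension of $\alpha\mapsto\alpha\circ I$ to a derivation of the algebra of forms. It is multiplication by $i(r-s)$ on forms of type $(r,s)$.
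\end{notation}

\subsection{Generalized pseudo-K\"ahler structures}

A \emph{generalized pseudo-K\"ahler structure} $(g,H,I,J)$ consists of a metric, a closed $3$-form and two skew-symmetric almost complex structures, such that $\nabla^-I=0$, $\nabla^+J=0$ and $H$ is of type $(2,1)+(1,2)$ for both. Equivalently, $I$ and $J$ are integrable and
\begin{equation}\label{GK}
d\omega_I=-I\cdot H,\qquad d\omega_J=J\cdot H,\qquad dH=0.
\end{equation}
See \cite[Chapter 6]{gualtieri}, and \cite{DGMY} for indefinite metrics. The conditions are preserved by $J\mapsto-J$ and by $(g,H)\mapsto(-g,-H)$. For positive definite $g$ we omit ``pseudo'', and we shall use two known facts:
\begin{enumerate}
\item[(a)] $[I,J]g^{-1}$ is a Poisson bivector \cite{hitchin}.
\item[(b)] If $[I,J]=0$, then $\ker(I-J)$ and $\ker(I+J)$ define orthogonal holomorphic foliations with K\"ahler leaves \cite[Theorem 4]{AG}.
\end{enumerate}

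\begin{lem}\label{trace}
Let $(g,H,I,J)$ be generalized pseudo-K\"ahler, with $\tr(IJ)$ constant, and let $\Sigma=[I,J]$. Then $\tr(H(X)\Sigma)=0$ for all $X$. If the image of $\Sigma$ is a non-degenerate subbundle of rank four, then $H$ restricts to zero on it.
\end{lem}

\begin{proof}
We have $0=X\tr(IJ)=\tr((\nabla^+_XI)J)=-\tr([H(X),I]J)=-\tr(H(X)\Sigma)$. In dimension four, contraction with a non-degenerate bivector is injective on $3$-forms.
\end{proof}

\section{Integrability in terms of components}\label{components}

\subsection{Proof of Theorem \ref{integr}}

\begin{lem}
Let $u=X+\lambda_1e$, $v=Y+\lambda_2e$ and $w=Z+\lambda_3e$ be sections of $E_+$. Then
\begin{align}
\langle[X^-,v],w\rangle&=\langle D_Xv,w\rangle,\label{b1}\\
\langle[u,Y^-],Z^-\rangle&=-g(\nabla^-_XY-\lambda_1F(Y),Z),\label{b2}\\
\langle[u,v],w\rangle&=\langle D_Xv-D_Yu,w\rangle+\langle D_Zu,v\rangle+T(u,v,w),\label{b3}\\
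\langle[X^-,Y^-],Z^-\rangle&=-g(\nabla^-_XY-\nabla^-_YX,Z)-g(\nabla^-_ZX,Y)+H(X,Y,Z).\label{b4}
\end{align}
\end{lem}

\begin{proof}
Let $\epsilon_j\in\{\pm1\}$. By (\ref{dorfman}), the scalar product of $[X+\epsilon_1g(X)+\lambda_1,Y+\epsilon_2g(Y)+\lambda_2]$ with $Z+\epsilon_3g(Z)+\lambda_3$ equals
\begin{align*}
&\tfrac{\epsilon_2+\epsilon_3}2g(\nabla_XY,Z)-\tfrac{\epsilon_1+\epsilon_3}2g(\nabla_YX,Z)+\tfrac{\epsilon_1+\epsilon_2}2g(\nabla_ZX,Y)-\tfrac12H(X,Y,Z)\\
&+\lambda_3X(\lambda_2)-\lambda_3Y(\lambda_1)+\lambda_2Z(\lambda_1)+\lambda_1F(Y,Z)+\lambda_2F(Z,X)+\lambda_3F(X,Y).
\end{align*}
The four formulas follow by specializing the signs and inserting (\ref{def-D}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{integr}]
Let $m_\pm$ be the orthogonal complement of $\ell_\pm$ in $(E_\pm)_\C$. It is the sum of $\ell_\pm$ and the kernel of $\J$, respectively $I$. Thus $m_\pm+\bar m_\pm=(E_\pm)_\C$, and $m_\pm=\ell_\pm$ for one of the two signs. Also $L_1^\perp=m_+\oplus m_-$ and $L_2^\perp=m_+\oplus\bar m_-$.

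The bundle $L_j$ is closed under the bracket if and only if $\langle[u,v],w\rangle=0$ for all $u,v\in\Gamma(L_j)$ and $w\in\Gamma(L_j^\perp)$. Such sections are mutually orthogonal, so the Courant algebroid axioms make this expression alternating. We sort the triples for $j=1,2$ by the number of entries in $E_+$.

Consider first the triples with two entries in $E_+$. By (\ref{b1}) they give $\langle D_Xv,w\rangle=0$ for $v\in\Gamma(\ell_+)$, $w\in\Gamma(m_+)$ and $X$ in $m_-$ or $\bar m_-$. This says that $D$ preserves $\ell_+$. As $D$ is real and metric, it is equivalent to $D\J=0$.

By (\ref{b2}), the triples with one entry in $E_+$ say that $\nabla^-_X-\lambda F$ preserves $\ell_-$ and $\bar\ell_-$ for all $X+\lambda e\in m_+$. By conjugation the same then holds for all $X+\lambda e\in V_\C$. This is equivalent to $\nabla^-I=0$ and $[F,I]=0$.

Once i) holds, the connection terms in (\ref{b3}) and (\ref{b4}) vanish on the remaining triples. These therefore say that $T$ vanishes on $\Lambda^3m_+$ and $H$ vanishes on $\Lambda^3m_-$, which is iii).
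\end{proof}

\begin{cor}\label{equations}
The condition $D\J=0$ is equivalent to
\begin{equation}\label{DW}
\nabla^+_XW=-J_+F(X),\qquad(\nabla^+_XJ_+)Y=F(X,Y)W-g(W,Y)F(X).
\end{equation}
If $n$ is even and the structure is integrable, then
\begin{equation}\label{DK}
\nabla^+_XK=cF(X),\qquad dc=i_KF,
\end{equation}
and the $2$-form $i_{u_0}T$ commutes with $\J$. The integrable structures with $K=0$ are precisely the generalized pseudo-K\"ahler structures $(g,H,I,J_+)$, with $F=0$.
\end{cor}

\begin{proof}
Expanding $D\J=0$ gives (\ref{DW}). It implies $Du_0=0$, which is (\ref{DK}). Compatibility of $T$ means that $T|_{u_0^\perp}$ is of type $(2,1)+(1,2)$ and $i_{u_0}T$ is of type $(1,1)$. If $K=0$, then $c=\pm1$ and $W=0$, so (\ref{DK}) gives $F=0$.
\end{proof}

\subsection{Products and twists}

\begin{lem}\label{product}
Let $(g,I,\J)$ be an almost pseudo-Hermitian structure on $E_{H,F}$. Pull back $H$ and $F$ to the products below. Each new structure is integrable if and only if the given one is.

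i) For odd $n$, take $(M\times\R,g+dt^2)$ with $\J\partial_t=0$, and redefine $I$ on its kernel by $IX_-=\partial_t$, $I\partial_t=-X_-$.

ii) For even $n$, take $(M\times\R,g+dt^2)$ with $I\partial_t=0$, and redefine $\J$ on its kernel by $\J u_0=\partial_t$, $\J\partial_t=-u_0$.

iii) Take $(M\times\C,g\pm|dz|^2)$, extending $I$ and $\J$ by the complex structure of $\C$.
\end{lem}

\begin{proof}
The new directions are parallel and lie in the kernels of $H$ and $F$. A metric connection preserving $I$ or $\J$ preserves the unit generator of its kernel, and an $F$ commuting with $I$ annihilates $\ker I$. Modulo the new directions, the bundles $m_\pm$ do not change. So the conditions of Theorem \ref{integr} are the same for both structures.
\end{proof}

The next construction is a twist in the sense of Swann \cite{swann}. See \cite{CDtwist} for twists in generalized complex geometry, and \cite{HS} for related transformations of heterotic backgrounds.

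Let $B$ carry a metric $g_0$, a $3$-form $H_0$ and closed $2$-forms $\Phi_\pm$, and let $\epsilon=\pm1$. Denote by $M(\Phi_+,\Phi_-)$ a (local) principal $\R$-bundle over $B$, with fundamental field $k$ and connection form $\theta$, such that
$$\epsilon\,d\theta=\Phi_++\Phi_-,\qquad g=g_0+\epsilon\theta^2,\qquad H=H_0+\theta\wedge(\Phi_+-\Phi_-).$$
Every triple $(g,H,k)$ with $k$ Killing, $g(k,k)=\epsilon$, $\mathcal L_kH=0$ and $d\,i_kH=0$ is locally of this form. We identify the tangent bundle with $TB\oplus\R k$ by horizontal lift. For lifted vector fields $X,Y$, the Koszul formula gives
\begin{equation}\label{bundle}
\begin{aligned}
\nabla^\pm_XY&=\nabla^{0,\pm}_XY-\epsilon\Phi_\pm(X,Y)k,&\qquad\nabla^\pm_Xk&=\Phi_\pm(X),\\
\nabla^\pm_kY&=\Phi_\mp(Y),&\nabla^\pm_kk&=0,
\end{aligned}
\end{equation}
where $\nabla^{0,\pm}$ are the connections of $(g_0,H_0)$. Also $dH=dH_0+\epsilon(\Phi_+^2-\Phi_-^2)$.

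\begin{prop}\label{twist}
Let $\dim B=n-1$ be odd, and let $c\in\R$ and $s>0$ satisfy $\epsilon s^2=1-c^2$. Put
$$(M',g',H')=M(\Phi_+,\Phi_-),\qquad(M,g,H)=M(c\Phi_+,\Phi_-),\qquad F=s\Phi_+.$$
Then $dH'=0$ if and only if $dH=-F\wedge F$. In that case, the $k$-invariant generalized pseudo-K\"ahler structures $(g',H',I,J)$ correspond bijectively to the $k$-invariant integrable structures $(g,I,\J)$ on $E_{H,F}$ with $u_0=sk+ce$.

Every integrable structure with $n$ even and $c$ a constant different from $\pm1$ arises locally in this way.
\end{prop}

\begin{proof}
The first claim follows from $c^2+\epsilon s^2=1$. The section $e':=ck-\epsilon se$ has norm $\epsilon$ and is orthogonal to $u_0$. We identify $TM'$ with $u_0^\perp$ by the identity on $TB$ and $k\mapsto e'$. Then $J$ corresponds to $\J$.

By (\ref{def-D}) and (\ref{bundle}), we have $Du_0=0$ and
$$D_XY=\nabla^{0,+}_XY-\epsilon\Phi_+(X,Y)e',\quad D_Xe'=\Phi_+(X),\quad D_kY=\Phi_-(Y),\quad D_ke'=0.$$
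These are the formulas for $\nabla^+$ on $M'$. Hence $D\J=0$ if and only if $\nabla^+J=0$, and either condition implies $[\Phi_-,J]=0$.

The connections $\nabla^-$ of $M$ and $M'$ agree along $TB$. Along $k$ they act on invariant fields as $c\Phi_+$ and $\Phi_+$ respectively. Hence $\nabla^-I=0$ on $M'$ if and only if $\nabla^-I=0$ and $[F,I]=0$ on $M$.

Finally, under these identifications,
$$i_{u_0}T=-s\Phi_-,\qquad T|_{u_0^\perp}=H'+(1-c)\,\theta\wedge\Phi_-,\qquad H=H'-(1-c)\,\theta\wedge\Phi_+.$$
As $\Phi_-$ is of type $(1,1)$ for $J$ and $\Phi_+$ is of type $(1,1)$ for $I$, the type conditions on $M$ and $M'$ are equivalent. Theorem \ref{integr} gives the correspondence.

For the last claim write $K=sk$. By (\ref{DK}), $k$ is Killing, $i_kF=0$, and $i_KH=2cF-dK^\flat$ is closed. Since $i_kdH=0$, we also have $\mathcal L_kH=0$. So locally $M=M(c\Phi_+,\Phi_-)$ with $\Phi_+=F/s$. We have $\mathcal L_k=\nabla^-_k-c\Phi_+$ on $TM$ and $\mathcal L_k=D_k-\Phi_-$ on $V$. Here $\Phi_+$ commutes with $I$, and $\Phi_-=-i_{u_0}T/s$ commutes with $\J$. Thus $I$ and $\J$ are $k$-invariant.
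\end{proof}

\section{Lie groups of dimension two, three and four}\label{low}

In this section we prove Theorem \ref{class}. All tensors are left-invariant and are regarded as tensors on $\g$. We begin with dimension four, from which the lower dimensions follow.

\subsection{The case $\dim G=4$, $X_+\neq0$}

Since $K\neq0$, the vector $e$ is non-zero in the complex vector space $V/\R u_0$. Therefore $u_0,e,\J e$ are linearly independent, and they span a $\J$-invariant subspace. So $N:=\mathrm{span}\{K,W\}$ is a plane, and $J_+$ induces complex structures on $\g/N$ and on $N^\perp\subset\g$. By (\ref{alg}), $N$ is non-degenerate if $c^2\neq1$, and $N=N^\perp$ if $c^2=1$. Fix a $2$-form $\nu$ with kernel $N$. It is unique up to scale, and as an endomorphism it has image $N^\perp$.

\begin{prop}\label{K-nonzero}
A left-invariant structure with $n=4$ and $K\neq0$ is integrable if and only if $H=0$, $F=0$ and one of the following holds:

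i) $\g$ is abelian;

ii) $IN=N$ and
\begin{equation}\label{bracket}
[X,Y]=\chi(X)\,\nu(Y)-\chi(Y)\,\nu(X),
\end{equation}
where $\chi\in\g^*$ is non-zero and vanishes on $N$ or on $N^\perp$.

Every such $\chi$ defines a Lie bracket.
\end{prop}

We divide the proof into two lemmas and a concluding step. Assume first that the structure is integrable. As $c$ is constant, (\ref{DK}) gives $i_KF=0$. Hence $i_{IK}F=0$, because $F$ commutes with $I$. The form $P:=i_{u_0}T=i_KH-cF$ annihilates $K$ and $e$ and commutes with $\J$, so it also annihilates $W$. Thus $P=p\nu$ for some $p\in\R$. From (\ref{DW}) and (\ref{DK}) we obtain
\begin{equation}\label{minus}
\nabla^-_XK=-P(X),\qquad\nabla^-_XW=-J_+F(X)+H(X,W).
\end{equation}

\begin{lem}
If $IN\neq N$, then $H=0$, $F=0$ and $\g$ is abelian.
\end{lem}

\begin{proof}
The subspace $N\cap IN$ is $I$-invariant, hence zero. So $K,W,IK,IW$ is a basis. Differentiating the constant $g(IK,W)$ and using (\ref{minus}), we get
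$$P(X,IW)+F(X,J_+IK)+H(X,W,IK)=0\qquad\text{for all }X.$$
For $X=IK$ this gives $P(IK,IW)=0$, so $P=0$. For $X=W$ it gives $F(W,J_+IK)=0$. Since $J_+$ is a complex structure on $\g/N$, the vectors $K,IK,W,J_+IK$ form a basis. As $F$ annihilates the first two, $F=0$. Now $i_KH=P+cF=0$, and $X=IW$ gives $H=0$. The frame $K,W,IK,IW$ is therefore parallel, and $\g$ is abelian.
\end{proof}

\begin{lem}
If $IN=N$, then $H=0$ and $F=0$.
\end{lem}

\begin{proof}
Write $IK=\alpha K+\beta W$, with $\beta\neq0$. Now $F$ annihilates $N$, so $F=f\nu$. Moreover $i_KH=(p+cf)\nu$. Hence $H=\lambda\wedge\nu$ for a $1$-form $\lambda$ with $\lambda(K)=p+cf$. Inserting (\ref{minus}) in $\nabla^-(IK)=I\nabla^-K$ gives
$$pI-\beta fJ_+=(\alpha p+\beta\lambda(W))\,\mathrm{Id}\qquad\text{on }N^\perp.$$
Both $I$ and $J_+$ are trace-free on $N^\perp$, so
\begin{equation}\label{IJ}
\alpha p+\beta\lambda(W)=0,\qquad pI=\beta fJ_+\ \text{ on }N^\perp.
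\end{equation}
If $f=0$, then $p=0$ and $\lambda|_N=0$, so $H=0$. Suppose that $f\neq0$. We derive a contradiction in each of two cases.

\emph{The case $c^2\neq1$.} From $g(IK,K)=0$ we get $\alpha=0$. Hence $\lambda(W)=0$, that is, $i_WH=0$. Thus $\nabla W=-fJ_+\nu$, which is $\rho$ times the orthogonal projection onto $N^\perp$, for some $\rho\neq0$. The skew-symmetric endomorphism $\nabla_W$ of $\g$ annihilates $K$ and $W$. So it is a multiple of $\nu$, and $\nabla_WF=0$. Therefore $\mathcal L_WF=2\rho F\neq0$. This contradicts $dF=0$ and $i_WF=0$.

\emph{The case $c^2=1$.} Changing the sign of $u_0$ if necessary, we assume $c=1$. Applying (\ref{IJ}) to $K\in N^\perp$ and using $J_+K=-W$, we find $p=-f$ and $\alpha=0$. Hence $\lambda|_N=0$ and $H=0$. Normalize $\nu=K^\flat\wedge W^\flat$. Then
$$\nabla_XK=f\big(g(K,X)W-g(W,X)K\big),\qquad\nabla_XW=-f\big(g(K,X)K+g(W,X)W\big).$$
For $Y\in N$ the endomorphism $\nabla_Y$ annihilates $N$, so $\nabla_Y=\chi(Y)\nu$ for some $\chi\in N^*$. Choose $Z_1,Z_2\in\g$ dual to $K^\flat,W^\flat$. Then $N$ is an abelian ideal, and $A_j:=\mathrm{ad}_{Z_j}|_N$ are given by
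\begin{align*}
A_1K&=(f-\chi(K))W,&A_1W&=-fK-\chi(W)W,\\
A_2K&=(\chi(K)-f)K,&A_2W&=\chi(W)K-fW.
\end{align*}
From $dK^\flat=2f\nu$ and $dW^\flat=0$ we get $[Z_1,Z_2]\equiv-2fZ_1$ modulo $N$. So $[A_1,A_2]=-2fA_1$, and $A_1$ is nilpotent. The vanishing of its trace and determinant gives $\chi(W)=0$ and $\chi(K)=f$. But then $[A_1,A_2]W=f^2K$, whereas $-2fA_1W=2f^2K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{K-nonzero}]
Let the structure be integrable with $IN=N$. Since $H$ and $F$ vanish, $K$ and $W$ are parallel. Thus $\nabla_X=\chi(X)\nu$ for some $\chi\in\g^*$, and (\ref{bracket}) holds. For a bracket of this form, the cyclic sum of $[[X,Y],Z]$ equals the cyclic sum of $(\chi\wedge(\chi\circ\nu))(X,Y)\,\nu(Z)$. It vanishes if and only if $\chi\wedge(\chi\circ\nu)$ annihilates $N$, that is, if and only if $\chi|_N=0$ or $\chi\circ\nu=0$. The latter condition means $\chi|_{N^\perp}=0$.

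Conversely, in case ii) the connection $\nabla_X=\chi(X)\nu$ is metric and torsion-free, so it is the Levi-Civita connection. The bivector dual to $\nu$ spans $\Lambda^2N^\perp$, and both $I$ and $\J$ restrict to trace-free endomorphisms of $N^\perp$. So both commute with $\nu$, and Theorem \ref{integr} applies. Case i) is clear.
\end{proof}

If $N$ is non-degenerate, (\ref{bracket}) defines $\R^2\oplus\mathfrak{aff}(\R)$ when $\chi|_N=0$, and $\R\oplus\mathfrak e(2)$ when $\chi|_{N^\perp}=0$. If $N=N^\perp$, it defines $\R\oplus\mathfrak h_3$.

The null case does occur. On $\R^{2,2}$ take a null basis $K,W,Z_1,Z_2$ with $g(K,Z_1)=g(W,Z_2)=1$ and all other products zero. Put $c=1$, define $J_+$ by (\ref{alg}) and
$$J_+Z_1=-Z_2+\tfrac12W,\qquad J_+Z_2=Z_1-\tfrac12K,$$
and put $IK=W$, $IZ_1=Z_2$. This proves Theorem \ref{class} iii).

\subsection{The case $\dim G=4$, $X_+=0$}

By Corollary \ref{equations}, $F=0$ and $(g,H,I,J)$ is generalized pseudo-K\"ahler, where $J:=J_+$. If $H=0$, we obtain Theorem \ref{class} v). Conversely, every left-invariant pseudo-K\"ahler structure occurs, with $J=I$.

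\begin{prop}\label{K-zero}
Up to the symmetries $(H,I,J)\mapsto(-H,J,I)$ and $J\mapsto-J$, the left-invariant generalized pseudo-K\"ahler structures with $n=4$ and $H\neq0$ are the following. There is a complex coframe $\varphi^1,\varphi^2$ such that $I$ has $(1,0)$-forms $\varphi^1,\varphi^2$, $J$ has $(1,0)$-forms $\varphi^1,\bar\varphi^2$, and
$$g=\epsilon_1|\varphi^1|^2+\epsilon_2|\varphi^2|^2,\qquad H=I\cdot d\omega_I,\qquad d\varphi^1=\tau\wedge\varphi^1,\qquad d\varphi^2=\mu\,\tau\wedge\varphi^2.$$
Here $\epsilon_j=\pm1$, and for some $r>0$ one of the following holds:

i) $\tau=r(\varphi^1+\bar\varphi^1)$ and $\mu=-\frac12+i\gamma$, with $\gamma\in\R$ and $\epsilon_1,\epsilon_2$ arbitrary;

ii) $\tau=r(\varphi^1+\varphi^2)$, $\mu=1$ and $\epsilon_1=-\epsilon_2$;

iii) $\tau=r(\varphi^1+\bar\varphi^1+\varphi^2+\bar\varphi^2)$, $\mu=1$ and $\epsilon_1=-\epsilon_2$.
\end{prop}

\begin{proof}
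The $2$-form $[I,J]$ is of type $(2,0)+(0,2)$ for $I$, so it is zero or non-degenerate. By Lemma \ref{trace} it is zero. If $J=\pm I$, then (\ref{GK}) gives $H=0$. Thus there is a coframe in which $g,I,J$ have the stated form. Let $\omega_j=\frac i2\varphi^j\wedge\bar\varphi^j$.

Integrability of $I$ and $J$ says that $d\varphi^1$ is a multiple of $\omega_2$ modulo $\varphi^1$, and symmetrically for $d\varphi^2$. On $3$-forms divisible by $\omega_2$ the operators $I\cdot$ and $J\cdot$ agree. On those divisible by $\omega_1$ they are opposite. So the first two equations (\ref{GK}) hold if and only if $H=I\cdot d\omega_I$ and each $d\omega_j$ is divisible by $\omega_j$. The latter means that
$$d\varphi^1=(a_1\bar\varphi^1+a_2\varphi^2+a_3\bar\varphi^2)\wedge\varphi^1,\qquad d\varphi^2=(b_1\bar\varphi^2+b_2\varphi^1+b_3\bar\varphi^1)\wedge\varphi^2.$$
Changing the phases of $\varphi^j$, we assume $a_1,b_1\geq0$. The equations $d^2\varphi^j=0$ read
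\begin{equation}\label{jacobi}
\begin{aligned}
a_1\bar a_2&=a_3\bar b_2,&\qquad a_1\bar a_3&=a_2b_3,&\qquad b_1(a_2-a_3)&=0,\\
b_1\bar b_2&=b_3\bar a_2,&b_1\bar b_3&=b_2a_3,&a_1(b_2-b_3)&=0.
\end{aligned}
\end{equation}
With $A=a_2+\bar a_3$ and $B=b_2+\bar b_3$ we have
$$H=i\epsilon_1(A\varphi^2-\bar A\bar\varphi^2)\wedge\omega_1+i\epsilon_2(B\varphi^1-\bar B\bar\varphi^1)\wedge\omega_2.$$
Hence $(A,B)\neq(0,0)$, and $dH=0$ becomes
\begin{equation}\label{skt}
\epsilon_1(|A|^2+b_1\operatorname{Re}A)+\epsilon_2(|B|^2+a_1\operatorname{Re}B)=0.
\end{equation}

Suppose that $a_1>0=b_1$. Then (\ref{jacobi}) gives $b_2=b_3$ and $a_2=a_3=0$, and (\ref{skt}) gives $\operatorname{Re}b_2=-a_1/2$. This is case i). The case $b_1>0=a_1$ is symmetric.

Suppose that $a_1=b_1=0$. By (\ref{skt}), $|A|=|B|\neq0$ and $\epsilon_1=-\epsilon_2$. By (\ref{jacobi}), either $a_3=b_3=0$ or $a_2=b_2=0$. Exchanging $I$ and $J$ interchanges these two possibilities. In the first, a change of phases makes $a_2=b_2>0$. This is case ii).

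Suppose that $a_1,b_1>0$. Then $a_2=a_3$ and $b_2=b_3$. By (\ref{jacobi}) these two numbers vanish simultaneously, so neither vanishes. Then (\ref{jacobi}) gives $b_2=a_1$ and $a_2=b_1$. Now (\ref{skt}) reads $\epsilon_1b_1^2+\epsilon_2a_1^2=0$. This is case iii).

Conversely, the three families satisfy (\ref{jacobi}) and (\ref{skt}), and have $H\neq0$.
\end{proof}

In all three cases $d\tau=0$. The Lie algebras are, in order, $\R\ltimes\R^3$ with eigenvalues $1,-\frac12\pm i\gamma$, then $\mathfrak{aff}(\C)$, and $\R\ltimes_{\mathrm{Id}}\R^3$. This proves Theorem \ref{class} iv). For definite metrics, case i) is the geometry of the Inoue surfaces, whose generalized K\"ahler structures appear in \cite{AG}.

\subsection{The cases $\dim G=3$ and $\dim G=2$}

\begin{cor}\label{dim3}
i) A left-invariant structure with $n=3$ is integrable if and only if $H=0$, $F=0$, and either $\g$ is abelian, or $X_+=\pm X_-$ and
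$$[X,Y]=\chi(X)J_-Y-\chi(Y)J_-X.$$
Here $\chi\neq0$ vanishes on $X_-$, in which case $\g=\R\oplus\mathfrak{aff}(\R)$, or on $X_-^\perp$, in which case $\g=\mathfrak e(2)$.

ii) A left-invariant structure with $n=2$ is integrable if and only if $F=0$, and $\g$ is abelian or $X_+=0$.
\end{cor}

\begin{proof}
i) Apply Proposition \ref{K-nonzero} to the product in Lemma \ref{product} i). There $K=\partial_t$, $W=X_+$ and $IK=-X_-$. So $IN=N$ means $X_+=\pm X_-$, and then $\nu$ is a multiple of $J_-$. Centrality of $\partial_t$ means $\chi(\partial_t)=0$.

ii) If $X_+\neq0$, apply Proposition \ref{K-nonzero} to $G\times\C$. Then $N=\g$, and brackets lie in $\g\cap N^\perp=0$. If $X_+=0$, use Corollary \ref{equations} and the fact that every Hermitian surface of real dimension two is K\"ahler.
\end{proof}

This completes the proof of Theorem \ref{class}.

\begin{rem}\label{correction}
The algebra $\mathfrak{so}(1,1)\ltimes\R^2$ is listed in \cite[Theorem 5 ii)]{CD}, but it does not occur. For the metrics given there, $X_-^\perp$ is a Lorentzian plane, and such a plane has no skew-symmetric complex structure.
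\end{rem}

\section{Twisted examples}\label{examples}

\subsection{A compact example}

\begin{exa}\label{sphere}
Let $S^2\subset\R^3$ be the unit sphere, with position vector $x$ and complex structure $I$. Take $H=0$ and $F=\omega_I$. By (\ref{def-D}) and the Gauss formula, the isometry
$$V\to S^2\times\R^3,\qquad Y+\mu e\mapsto IY+\mu x,$$
takes $D$ to the trivial connection. Let $\J$ correspond to the cross product with a fixed unit vector $a$. Then conditions i) and ii) of Theorem \ref{integr} hold. Condition iii) is empty, since $m_\pm$ have rank at most two. We obtain a $B_2$-generalized K\"ahler structure with $\int F=4\pi$. Here $c_+=\langle a,x\rangle$, and $X_\pm$ vanish exactly at $\pm a$. So this example lies outside the scope of \cite[Theorem 4]{CD}.
\end{exa}

Taking products with circles, as in Lemma \ref{product}, proves Theorem \ref{main} iii).

\subsection{Examples over Lie groups}

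Below $x,y$ are real $1$-forms, $\alpha,\beta$ and $\zeta=\zeta^1+i\zeta^2$ are complex $1$-forms, and $\varphi=x+iy$. For a complex $1$-form $\eta$ we put $\omega_\eta=\frac i2\eta\wedge\bar\eta$. We also put
$$C:=\zeta^1\wedge d\zeta^1+\zeta^2\wedge d\zeta^2=\tfrac12(d\zeta\wedge\bar\zeta+\zeta\wedge d\bar\zeta).$$

\begin{lem}\label{lifts}
The following data define left-invariant generalized pseudo-K\"ahler structures.

i) In dimension six, with either sign in $g'$:
\begin{gather*}
dy=0,\quad dx=x\wedge y,\quad d\alpha=y\wedge\alpha,\quad d\zeta=\bar\varphi\wedge\alpha,\\
g'=|\zeta|^2-2|\alpha|^2\pm|\varphi|^2,\qquad H'=C-4x\wedge\omega_\alpha.
\end{gather*}
The $(1,0)$-forms are $\zeta,\alpha,\varphi$ for $I$, and $\zeta,\alpha,\bar\varphi$ for $J$.

ii) In dimension eight:
\begin{gather*}
dy=0,\quad dx=x\wedge y+\omega_\beta,\quad d\beta=-\tfrac12y\wedge\beta,\quad d\alpha=\tfrac12y\wedge\alpha,\quad d\zeta=\tfrac12\bar\beta\wedge\alpha,\\
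g'=|\zeta|^2+|\alpha|^2+|\beta|^2+|\varphi|^2,\qquad H'=C+x\wedge\omega_\alpha.
\end{gather*}
The $(1,0)$-forms are $\zeta,\alpha,\beta,\varphi$ for $I$, and $\zeta,\alpha,\bar\beta,\bar\varphi$ for $J$.
\end{lem}

\begin{proof}
In both cases $d^2=0$. No $(1,0)$-form has a differential with a $(0,2)$-part, so $I$ and $J$ are integrable. The form $d\zeta$ is of type $(1,1)$ for $I$ and of type $(2,0)$ for $J$. Hence $-I\cdot C=J\cdot C=d\omega_\zeta$. Also $-I\cdot x=J\cdot x=y$.

In case i), $\omega_\varphi$ is closed and $d\omega_\alpha=2y\wedge\omega_\alpha$. So
$$d\omega_I=d\omega_J=d\omega_\zeta-4y\wedge\omega_\alpha=-I\cdot H'=J\cdot H'.$$
Moreover $dC=d\zeta\wedge d\bar\zeta=-4\omega_\varphi\wedge\omega_\alpha$ and $d(x\wedge\omega_\alpha)=-\omega_\varphi\wedge\omega_\alpha$. Thus $dH'=0$.

In case ii), $\omega_\varphi+\omega_\beta=dx$ is closed and $d\omega_\alpha=y\wedge\omega_\alpha$. So
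$$d\omega_I=d\omega_J=d\omega_\zeta+y\wedge\omega_\alpha=-I\cdot H'=J\cdot H'.$$
Moreover $dC=-\omega_\beta\wedge\omega_\alpha$ and $d(x\wedge\omega_\alpha)=\omega_\beta\wedge\omega_\alpha$. Thus $dH'=0$, and (\ref{GK}) holds in both cases.
\end{proof}

\begin{prop}\label{twisted}
There are left-invariant $B_n$-generalized pseudo-K\"ahler structures with $F\neq0$ of signatures $(3,2)$, $(1,4)$, $(7,0)$ and $(0,8)$.
\end{prop}

\begin{proof}
In both Lie algebras of Lemma \ref{lifts}, the vector $k$ dual to $\zeta^1$ is central, and $dk^\flat=i_kH'=d\zeta^1$. So the simply connected group is $M(\Phi_+,0)$, with $\epsilon=1$ and $\Phi_+=d\zeta^1\neq0$, over its quotient group $B$ by $\exp\R k$.

Apply Proposition \ref{twist} with $c=0$ and $s=1$. We obtain an integrable structure on $M(0,0)=B\times\R$ with $u_0=\partial_t$. By Lemma \ref{product} i), it comes from a left-invariant integrable structure on $B$, with
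$$g=g'-(\zeta^1)^2,\qquad H=H'-\zeta^1\wedge d\zeta^1,\qquad F=d\zeta^1.$$
This gives the first three signatures.

For the last one, replace $(g',H')$ by $(-g',-H')$ in Lemma \ref{lifts} ii). Now $\epsilon=-1$, $\Phi_+=-d\zeta^1$ and $\Phi_-=0$. Apply Proposition \ref{twist} with $c=\sqrt2$ and $s=1$. Then $M$ is the central extension of $B$ with $d\theta=\sqrt2\,d\zeta^1$, and $F=-d\zeta^1$.
\end{proof}

In the examples of dimension five and seven, $\zeta^1$ is no longer part of the coframe. Their structure equations show that $F$ is not the differential of any left-invariant $1$-form.

We can now prove all existence statements of Theorem \ref{main}. Lemma \ref{product} allows us to raise $p$ by one, or $q$ by two. Starting from Proposition \ref{twisted}, we reach every signature listed in Theorem \ref{main} ii). Proposition \ref{K-zero} i) provides $H\neq0$ in signatures $(4,0)$, $(2,2)$ and $(0,4)$, and hence in all signatures with $n\geq4$. Together with Theorem \ref{class}, this proves Theorem \ref{main} i).

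\section{Definite metrics in dimensions five and six}\label{definite}

It remains to show that $F=0$ for left-invariant structures with $g$ definite and $n\in\{5,6\}$. We deduce this from the next proposition.

\begin{prop}\label{rigid}
Let $(g,H,I,J)$ be a generalized K\"ahler structure on a connected $6$-manifold, and $k$ a non-zero vector field preserving it. Assume that the local diffeomorphisms preserving $(g,H,I,J,k)$ act transitively. Then $\nabla^+k=0$.
\end{prop}

We call a tensor \emph{invariant} if it is preserved by these local diffeomorphisms. Invariant functions are constant. The proof consists of three lemmas, all stated in the setting of Proposition \ref{rigid}.

\subsection{Non-commuting complex structures}

\begin{lem}\label{noncomm}
If $[I,J]\neq0$, then $H=0$.
\end{lem}

\begin{proof}
The form $\Sigma=[I,J]$ is of type $(2,0)+(0,2)$, so it has rank four. Its image $S$ is integrable, by fact (a) of Section \ref{prelim}. Both $S$ and the plane field $S^\perp$ are invariant under $I$ and $J$. Replacing $J$ by $-J$ if necessary, we have $J=I$ on $S^\perp$. Let $e_5$, $e_6=Ie_5$ be a local orthonormal frame of $S^\perp$, and put $\omega_0=e^5\wedge e^6$.

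On $S$ the two complex structures do not commute, so they induce the same orientation. Hence there is a quaternionic triple $I_1=I,I_2,I_3$ on $S$ with $J=rI_1+r'I_2$, where $r,r'$ are constant and $|r|<1$. Let $\omega_1,\omega_2,\omega_3$ be the corresponding self-dual forms, extended by zero on $S^\perp$. Note that $\Sigma$ is a multiple of $\omega_3$.

\emph{The form of $H$.} By Lemma \ref{trace}, $H|_S=0$ and
$$H=\omega_0\wedge\gamma+e^5\wedge A_5+e^6\wedge A_6,$$
where $\gamma\in S^*$ and the forms $A_5,A_6\in\Lambda^2S^*$ are orthogonal to $\omega_3$. Since $H$ has no $(3,0)$-part for $I$, the form $A_5-iA_6$ has no $(2,0)$-part. This identifies, up to sign, the $\omega_2$-component of each of $A_5,A_6$ with the $\omega_3$-component of the other. So their self-dual parts are multiples of $\omega_1$. The same argument for $J$ shows that they are multiples of $r\omega_1+r'\omega_2$. Hence $A_5$ and $A_6$ are anti-self-dual.

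\emph{The leaves.} By (\ref{GK}) and $H|_S=0$, the leaves of $S$ are K\"ahler for both $I$ and $J$. So they are hyper-K\"ahler, and in particular Ricci-flat. As $S$ is integrable, $d\omega_0=\kappa\wedge\omega_0$ for an invariant form $\kappa\in S^*$. From $d\kappa\wedge\omega_0=0$ we see that $\kappa$ is closed along the leaves. Its norm and its leafwise divergence are constant. By the Bochner formula, $\kappa$ is parallel along the leaves.

Let $\tau$ be the $S$-component of $-[e_5,e_6]$, and identify vectors with covectors. Evaluating the first two equations (\ref{GK}) on $(e_5,e_6,X)$ with $X\in S$ gives
$$\kappa+I\tau=I\gamma,\qquad\kappa+J\tau=-J\gamma.$$
Thus $\gamma=\frac12(J-I)\kappa$. In particular $\gamma$ is parallel along the leaves.

\emph{Conclusion.} Let $\mathrm{vol}=\frac12\omega_0\wedge\omega_1^2$. By (\ref{GK}),
$$d(H\wedge\omega_I)=H\wedge(I\cdot H)=-\omega_0\wedge(A_5^2+A_6^2)=(|A_5|^2+|A_6|^2)\,\mathrm{vol}.$$
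On the other hand $H\wedge\omega_I=\omega_0\wedge\gamma\wedge\omega_1$, and $\gamma\wedge\omega_1$ is closed along the leaves. Hence
$$d(H\wedge\omega_I)=\omega_0\wedge\kappa\wedge\gamma\wedge\omega_1=g(I\kappa,\gamma)\,\mathrm{vol}=-\tfrac12(1-r)|\kappa|^2\,\mathrm{vol}.$$
The two expressions have opposite signs. So $A_5$, $A_6$ and $\kappa$ vanish, and $H=0$.
\end{proof}

If $H=0$, we may replace $J$ by $I$ without affecting $\nabla^+k$. So from now on we assume $[I,J]=0$.

\subsection{Commuting complex structures}

Replacing $J$ by $-J$ if necessary, we assume that $T_2:=\ker(I+J)$ has complex rank at most one. Put $T_1:=\ker(I-J)$. By fact (b) of Section \ref{prelim}, there are $I$-holomorphic coordinates $z^j$ along $T_1$ and, if $T_2\neq0$, a further coordinate $w$ along $T_2$. In these coordinates the Hermitian matrix $\mathbf g$ of the metric is block diagonal. The K\"ahler condition on the leaves and $dH=0$ give
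\begin{equation}\label{coord}
\partial_jg_{l\bar m}=\partial_lg_{j\bar m},\qquad\partial_w\partial_{\bar w}g_{j\bar l}+\partial_j\partial_{\bar l}g_{w\bar w}=0.
\end{equation}
As $k$ preserves $I$, $T_1$ and $T_2$, we have $k^{1,0}=Z_1+Z_2$, where $Z_1$ is a holomorphic vector field in the variables $z^j$ and $Z_2$ is one in the variable $w$. Both are invariant, so each is zero or nowhere zero.

\begin{lem}\label{indep}
Let $Z\in\{Z_1,Z_2\}$ be non-zero. Choose the coordinates so that $Z=\partial_t$, where $t$ is one of them. Then $\mathbf g$ does not depend on $t$.
\end{lem}

\begin{proof}
The function $g_{t\bar t}$ is constant, so (\ref{coord}) gives $\partial_t\partial_{\bar t}\mathbf g=0$. The divergence $\partial_t\log\det\mathbf g$ of $Z$ is also constant. Applying $\partial_{\bar t}$ to it, we obtain
$$\tr\big(\mathbf g^{-1}(\partial_t\mathbf g)^*\mathbf g^{-1}\partial_t\mathbf g\big)=0.$$
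As $\mathbf g$ is positive definite, $\partial_t\mathbf g=0$.
\end{proof}

If $T_2=0$, the metric is K\"ahler and $H=0$. The Christoffel symbols $\Gamma^l_{tj}=g^{l\bar m}\partial_tg_{j\bar m}$ vanish by Lemma \ref{indep}, so $\nabla k=0$. If $Z_2\neq0$, then $\mathbf g$ is independent of $w$ and $g_{w\bar w}$ is constant. Thus $H=0$, and replacing $J$ by $I$ reduces us to the previous case. The next lemma concludes the proof of Proposition \ref{rigid}.

\begin{lem}
If $T_2\neq0$ and $Z_2=0$, then $\nabla^+k=0$.
\end{lem}

\begin{proof}
Choose coordinates $(z,a,w)$ with $Z_1=\partial_z$. After rescaling $k$ by a constant, the Hermitian metric is
$$|\zeta|^2+h\,|da|^2+m\,|dw|^2,\qquad\zeta=dz+\psi\,da.$$
The form $\zeta$ is invariant. By Lemma \ref{indep}, the functions $\psi,h,m$ do not depend on $z$. Equations (\ref{coord}) give $\psi_{\bar a}=0$, $\psi_{w\bar w}=0$ and
\begin{equation}\label{neg}
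h_{w\bar w}+m_{a\bar a}=-|\psi_w|^2-|\psi_{\bar w}|^2.
\end{equation}
We have $d\zeta=\psi_w\,dw\wedge da+\psi_{\bar w}\,d\bar w\wedge da$. If $d\zeta=0$, the structure is locally the product of a flat factor $\C$, containing $k$, with a $4$-manifold. Then $\nabla^+k=0$.

Suppose that $d\zeta\neq0$. Its two summands are invariant, so $|\psi_w|^2/(hm)$ and $|\psi_{\bar w}|^2/(hm)$ are constants, not both zero. Now $\psi_w$ is holomorphic in $(a,w)$, and $\psi_{\bar w}$ is holomorphic in $(a,\bar w)$. With $u=\log h$ and $v=\log m$, it follows that
\begin{equation}\label{harm}
(u+v)_{w\bar w}=0,\qquad(u+v)_{a\bar a}=0.
\end{equation}

We claim that $h_{w\bar w}\geq0$. Local automorphisms have the form $(z,a,w)\mapsto(z+f_0(a),f_1(a),f_2(w))$. So they change $u$ by a function of $a$ only, and $v$ by a function of $w$ only. Hence $\mu:=|u_w|^2/m$ and $\sigma:=u_{w\bar w}/m$ are constants, and $h_{w\bar w}=hm(\mu+\sigma)$.

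If $\mu=0$, then $\sigma=0$. If $\mu>0$, then $u_{w\bar w}/u_w=(\sigma/\mu)u_{\bar w}$, and (\ref{harm}) gives
$$-\sigma m=v_{w\bar w}=(\log|u_w|^2)_{w\bar w}=2\operatorname{Re}\,\partial_w\Big(\frac{u_{w\bar w}}{u_w}\Big)=\frac{2\sigma^2}{\mu}\,m.$$
So $\sigma=0$ or $\sigma=-\mu/2$. In all cases $\mu+\sigma\geq0$, which proves the claim.

Exchanging the roles of $(h,w)$ and $(m,a)$, we obtain $m_{a\bar a}\geq0$. This contradicts (\ref{neg}).
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

Consider a left-invariant integrable structure with $g$ definite and $n\in\{5,6\}$. If $n=5$, then $g$ is positive definite, and we pass to the product with $\R$ by Lemma \ref{product} i). So we may assume $n=6$. If $K=0$, then $F=0$ by Corollary \ref{equations}.

If $K\neq0$, then $K$ is not null, so $c$ is a constant different from $\pm1$. Proposition \ref{twist} provides, locally, a generalized pseudo-K\"ahler $6$-manifold $M'=M(\Phi_+,\Phi_-)$ with definite metric. It carries a vector field $k$ preserving the structure, and $\nabla^+k=\Phi_+=F/s$ by (\ref{bundle}).

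Left translations induce local diffeomorphisms of $B$ which act transitively and preserve $g_0,H_0,\Phi_\pm,I,J$. Two connection forms with the same curvature are locally gauge equivalent, so these maps lift to local automorphisms of $M'$. Together with the flow of $k$, the lifts act transitively. After replacing $(g',H')$ by $(-g',-H')$ if necessary, Proposition \ref{rigid} applies and gives $F=0$.

Combined with Theorem \ref{class} and the examples of Section \ref{examples}, this proves Theorem \ref{main} ii). \qed

\end{document}
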